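# Marginal stability and the diversity plateau in the random replicator model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of an ecosystem with random symmetric couplings and self-interaction $u$ is studied rigorously after a fraction $a$ of its species has been removed. Throughout the glassy regime $1-a>2u^2$ we prove that the fraction of surviving species lies between $0.96\,u^2$ and $u^2$, whatever the size of the initial extinction. For $2u^2<1-a\le 3u^2$ it equals $u^2$ exactly. In this window the ground state is therefore marginally stable, and no finite number of steps of replica symmetry breaking is exact. We also show that for small $u$ the reciprocal of the Edwards–Anderson parameter underestimates the diversity by at least a logarithmic factor.

## 1. Introduction

A community of randomly interacting species cannot be arbitrarily rich. May [1] observed that an equilibrium loses its stability once the number of coexisting species exceeds a threshold. If the pool of species is large, competition must drive some of them extinct, and one may ask whether it stops at May's threshold or goes further. In the first case the final diversity is unaffected by a catastrophe that removes part of the pool.

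De Oliveira and Fontanari [2] studied such catastrophes in the random replicator model of Diederich and Opper [3]. From a replica-symmetric calculation and simulations they found that the diversity hardly depends on the size of the catastrophe when competition is strong. This, however, is the regime in which replica symmetry is broken. Biscari and Parisi [4] computed the first step of the breaking, and their expansion near the transition pointed to a single step. For the closely related symmetric Lotka–Volterra model, Biroli, Bunin and Cammarota [5] predicted that the glassy phase is marginally stable and saturates May's bound (see also [6]). None of these calculations is rigorous.

On the mathematical side, Akjouj et al. [7] obtained the Lotka–Volterra abundances when the energy is convex. Gueddari and Hachem [8] proved a Parisi formula at positive temperature and left the structure of its optimizer open. For spherical spins, Sellke [9] showed that marginal stability is equivalent to full replica symmetry breaking near the maximal overlap. For Ising spins, infinite and full breaking were proved in [10–12], and we share with those works the strategy of showing that the optimality conditions cannot hold across a step of the order parameter. To our knowledge, the diversity of the ground state has not been determined rigorously at any point inside the glassy phase of the ecological models.

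Is the plateau of Ref. [2] exact, and what is its height? Here we prove that it is exact, at May's threshold, in an explicit part of the glassy phase. In the rest of that phase we prove it to within 4%.

Section 2 defines the model and states the result. In Sec. 3 we derive the saddle-point equations for any number of steps of symmetry breaking and prove two inequalities for the last step. In Sec. 4 we identify the distribution of concentrations in the ground state and deduce the diversity. Section 5 contains some closing remarks.

## 2. Model

The concentrations $x_i\ge0$ of $N$ species have the energy

$$
\mathcal H(\mathbf x)=u\sum_i b_ix_i^2+\sum_{i<j}J_{ij}b_ib_jx_ix_j,\qquad \sum_i b_ix_i=N .
$$

The variables $\sqrt N J_{ij}$ are independent standard Gaussians, taken from one infinite array. Independently, each $b_i$ is $0$ with probability $a$ and $1$ otherwise. As in Ref. [2], equilibrium means a ground state, that is, a global minimum of $\mathcal H$. Its diversity and its Edwards–Anderson parameter are

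$$
D_N=\frac1N\#\{i:b_ix_i>0\},\qquad q_N=\frac1N\sum_i b_ix_i^2 .
$$

**Theorem.** *Let $0<2u^2<1-a$. The following hold almost surely, for any choice of ground states.*

*(i) The diversity satisfies*
$$
\tfrac{24}{25}\,u^2\le\liminf D_N\le\limsup D_N\le u^2 .
$$

*(ii) If also $1-a\le3u^2$, then $D_N\to u^2$. The eigenvalue distribution of the Hessian of $\mathcal H$ on the surviving species tends to the semicircle law on $[0,4u]$.*

*(iii) As $\tilde u=u/\sqrt{1-a}\to0$, one has $\limsup 1/q_N\le(1+o(1))\,u^2/\ln(1/\tilde u)$.*

For example, at $u=0.6$, one of the values plotted in Ref. [2], the limiting diversity is exactly $0.36$ for all $0\le a<0.28$.

**Removing the dilution.** Suppose that $n$ species remain, and put $x_i=(N/n)x_i'$ and $J=\sqrt{n/N}\,J'$. Then $\mathcal H$ is a multiple of the undiluted energy of $n$ species with self-interaction $u\sqrt{N/n}\to\tilde u$. Moreover $D_N=(n/N)D_n'$ and $q_N=(N/n)q_n'$. The known threshold $\tilde u=1/\sqrt2$ [3,4] thus becomes $1-a=2u^2$. (The stability condition printed in Ref. [2] lacks a factor $1-a$.)

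From now on we take $a=0$ and $u<1/\sqrt2$. We add independent diagonal entries to make $J$ a GOE matrix, and write

$$
K(\mathbf x)=-\tfrac12\mathbf x^TJ\mathbf x,\qquad \langle f(x)\rangle=\frac1N\sum_if(x_i).
$$

The fitness $-\mathcal H$ equals $K(\mathbf x)-u|\mathbf x|^2$ up to a quadratic form of norm $o(1)$, which also absorbs the $n$-dependence of the self-interaction.

We use three facts that hold almost surely as $N\to\infty$.

- (a) $\|J\|\le3$, and all principal submatrices with at most $\epsilon N$ rows have norm $O(\sqrt{\epsilon\ln(e/\epsilon)})$. This follows from Gaussian concentration and a union bound.
- (b) Uniformly over principal submatrices with $dN\ge\epsilon N$ rows, the eigenvalue distribution approaches the semicircle law of radius $2\sqrt d$. Indeed, a fixed deviation has probability exponentially small in $N^2$ [13], and there are only $2^N$ submatrices.
- (c) $\max_{\mathbf x\ge0}K(\mathbf x)/|\mathbf x|^2\to1/\sqrt2$ [14,8].

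At a minimum, the Hessian on the survivors is nonnegative on a hyperplane, so it has at most one negative eigenvalue. By (b) this gives May's bound, $\limsup D_N\le u^2$. Fact (b) also gives the spectrum in (ii) once $D_N\to u^2$ is known. The task is therefore to bound $D_N$ from below.

**Compactness.** By (c), the maximal fitness per species is at least $1/\sqrt2-u-o(1)$, which is positive. Suppose that $\langle x\rangle=1$ and $\langle x^2\rangle=Q$ is large. At most $N/\sqrt Q$ entries exceed $\sqrt Q$, and the others have squared norm at most $|\mathbf x|^2/\sqrt Q$. By (a), $|K(\mathbf x)|\le u|\mathbf x|^2/2$, so the fitness is negative. It is also negative for $Q$ near $1$, because $K(1,\dots,1)=o(N)$.

It thus suffices to treat subsequences of ground states along which

$$
q_N\to q\in(1,\infty),\qquad K/N\to w,\qquad F:=w-uq>0, \tag{1}
$$

and the empirical distribution of the concentrations converges to a law $\mu$. This law has mean $1$.

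## 3. The variational approach

Fix $q>1$. Let $B_t$, $0\le t\le q$, be a Brownian motion, and let $\mathbb E_t$ denote expectation given its path up to time $t$. For a square-integrable function $\xi$ of the path, put $\xi_t=\mathbb E_t\xi$ and $\|\xi\|^2=\mathbb E\xi^2$.

An order parameter is a triple $\theta=(\lambda,A,\gamma)$, where $\gamma\ge0$ is a nondecreasing step function on $[0,q)$ and $A_0:=A-\int_0^q\gamma>0$. Define

$$
L(\xi,\theta)=\mathbb E[\xi B_q]-\lambda(\mathbb E\xi-1)-\frac A2(\mathbb E\xi^2-q)+\frac12\int_0^q\gamma(t)\,(\mathbb E\xi_t^2-t)\,dt,
$$

$$
\mathcal P(\theta)=\sup_{\xi\ge0}L(\xi,\theta),\qquad \mathcal P_*(q)=\inf_\theta\mathcal P(\theta). \tag{2}
$$

This is the zero-temperature Parisi functional, in the martingale form developed in Refs. [15–17]. Its usual form is

$$
\mathcal P(\theta)=\Phi(0,-\lambda)+\lambda+\frac{Aq}2-\frac12\int_0^qt\gamma(t)\,dt, \tag{3}
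$$

where

$$
\partial_t\Phi+\tfrac12(\Phi_{hh}+\gamma\Phi_h^2)=0,\qquad \Phi(q,h)=\max_{x\ge0}\Big(hx-\frac{Ax^2}2\Big)=\frac{h_+^2}{2A}.
$$

On a step where $\gamma=m>0$, the function $e^{m\Phi}$ solves the backward heat equation. Gaussian convolution preserves log-convexity and log-concavity, and this gives $0\le\Phi_{hh}\le(A-\int_t^q\gamma)^{-1}\le1/A_0$.

To check (3), let $dh_t=\gamma\xi_t\,dt+dB_t$ with $h_0=-\lambda$. Itô's formula gives

$$
\mathbb E\Big[\Phi(q,h_q)-\frac12\int\gamma\xi_t^2\Big]=\Phi(0,-\lambda)-\frac12\,\mathbb E\int\gamma\,\big(\xi_t-\Phi_h(t,h_t)\big)^2 .
$$

Since $\Phi(q,h_q)\ge h_q\xi-A\xi^2/2$, the right side of (3) is at least $L(\xi,\theta)$. Equality holds for

$$
dh_t=\gamma\Phi_h\,dt+dB_t,\qquad \xi=(h_q)_+/A,\qquad \xi_t=\Phi_h(t,h_t). \tag{4}
$$

The same argument applies to the other terminal conditions used in Sec. 4.

**Properties of the maximizer.** From now on $\xi$ is given by (4). We set

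$$
\phi=\mathbb P(\xi>0),\quad \chi=\frac\phi A,\quad \rho=\frac\phi{A^2},\quad \Gamma(t)=\mathbb E\xi_t^2,\quad S(t)=\|\xi-\xi_t\|^2 .
$$

In replica language, $\chi$ is the susceptibility and $\rho=1$ is the condition of marginal stability. We need three properties.

First, let $C_t=\Phi_{hh}(t,h_t)$. Differentiating the equation for $\Phi$ and applying Itô's formula gives

$$
d\xi_t=C_t\,dB_t,\qquad \Gamma'=-S'=\mathbb EC_t^2,\qquad C_t=\mathbb E_t\Big[\frac{\mathbf 1_{\xi>0}}A+\int_t^q\gamma C_s^2\,ds\Big]. \tag{5}
$$

Second, condition on the bridge $B_t-tB_q/q$. Since $\Phi_{hh}\ge0$, the field $h_q$ is then a function of $B_q$ with slope at least $1$. Hence

$$
\xi\text{ has a density at most }A/\sqrt{2\pi q}\text{ on }(0,\infty). \tag{6}
$$

Third, $L$ is quadratic and strongly concave, so $L(\xi',\theta)\le\mathcal P(\theta)-\frac12A_0\|\xi'-\xi\|^2$ for all $\xi'\ge0$. If $|G(\xi')-G(\xi)|\le M(\|\xi'-\xi\|+\|\xi'-\xi\|^2)$, it follows that

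$$
\sup_{\xi'\ge0}\,[L+\eta G]=\mathcal P(\theta)+\eta G(\xi)+O(\eta^2), \tag{7}
$$

with constants depending only on $M$ and $A_0$.

**Saddle-point equations.** We may assume that $\gamma=0$ on $[0,1)$. Indeed, $\mathbb E\xi_t^2-t\ge2(\mathbb E\xi-1)$ for every $\xi$ and $t\le1$. So deleting this part of $\gamma$ and replacing $\lambda$ by $\lambda-\int_0^1\gamma$ does not increase $L$.

The trial variable $(B_1-\lambda)_+/A_0$ then gives

$$
\mathcal P(\theta)\ge\lambda+\frac{\mathbb E(B_1-\lambda)_+^2}{2A_0}+\frac{A_0q}2\ge\lambda+\sqrt{q\,\mathbb E(B_1-\lambda)_+^2}.
$$

Because $q>1$, an upper bound on $\mathcal P$ bounds $|\lambda|$, $A_0$ and $1/A_0$.

Let $\theta_k$ minimize $\mathcal P$ among order parameters with

$$
\gamma=\sum_{j=1}^km_j\mathbf 1_{[t_j,q)},\qquad 0\le m_j\le k,\quad 1\le t_j\le q .
$$

It exists by compactness and lower semicontinuity, and $\mathcal P_k:=\mathcal P(\theta_k)$ decreases to $\mathcal P_*(q)$. All quantities below refer to $\theta_k$, and all implied constants are uniform in $k$.

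We apply (7) to variations of $\lambda$, $A$ and $t_j$, and to a decrease of $m_j$. At each jump with $m_j>0$ and $t_j<q$ this gives

$$
\mathbb E\xi=1,\qquad \mathbb E\xi^2=q,\qquad \Gamma(t_j)=t_j,\qquad \int_{t_j}^q(\Gamma(t)-t)\,dt\le0 . \tag{8}
$$

If $t_j=1$ the variation only yields $\Gamma(1)\le1$, but the reverse inequality follows from $\mathbb E\xi=1$.

Put $I=\int t\gamma$ and $\delta=\int\gamma\,(t-\Gamma)$. By (8), $\delta\ge0$ and $\int\gamma\,(t\Gamma)'=2I$. By (5),

$$
\mathbb E[\xi B_q]=\int_0^q\mathbb EC_t\,dt=q\chi+\int t\gamma\Gamma'=q\chi+I+\delta .
$$

Inserting this in $L$, and in the identity $A\,\mathbb E\xi^2=\mathbb E[\xi h_q]$, we obtain

$$
\mathcal P_k=q\chi+I+\frac\delta2,\qquad \lambda+q(A-\chi)=2I,\qquad q(A+\chi)=2\mathcal P_k-\lambda-\delta . \tag{9}
$$

In particular $\int\gamma\le I\le\mathcal P_1$, so $A$ is bounded above and away from zero.

Now add $\eta\gamma$ or $\eta\mathbf 1_{[t,q)}$ to $\gamma$, with $\eta>0$ small. The functional cannot fall below $\mathcal P_*=\mathcal P_k-o(1)$. By (7), as $k\to\infty$,

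$$
\delta\to0,\qquad \int_t^q(\Gamma(s)-s)\,ds\ge-o(1)\quad\text{uniformly in }t. \tag{10}
$$

**Stability.** Let $p_t=\mathbb E_t\mathbf 1_{\xi>0}$. Conditional expectation is the best predictor, so (6) and Chebyshev's inequality give

$$
\phi-\mathbb Ep_t^2\le\|\mathbf 1_{\xi>0}-\mathbf 1_{\xi_t>\epsilon}\|^2\le O(\epsilon)+S(t)/\epsilon^2 .
$$

By (5), $S(t)=O(q-t)$ and $C_t\ge p_t/A$. Choosing $\epsilon=(q-t)^{1/3}$ gives $\Gamma'(t)\ge\rho-O((q-t)^{1/3})$. The integral in (10) is therefore at most $\frac12(q-t)^2[1-\rho+O((q-t)^{1/3})]$. Letting $k\to\infty$ and then $t\to q$, we find

$$
\limsup_{k\to\infty}\rho\le1 . \tag{11}
$$

**The last step.** We now bound $\rho$ from below. Suppose that $\gamma\ne0$. Let $t_*$ be its last jump, let $m$ be its last value, and put $\Delta=q-t_*$. By (8),

$$
S(t_*)=\Delta,\qquad \int_{t_*}^qS(t)\,dt\ge\frac{\Delta^2}2 . \tag{12}
$$

On this step, (4) is a Brownian motion reweighted by $e^{m\Phi(q,h_q)}$. Given the path up to $t\in[t_*,q)$, the variable $Y=h_q/\sqrt{q-t}$ therefore has a density proportional to

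$$
\exp\Big[-\frac{(y-z)^2}2+\frac{\kappa y_+^2}2\Big],\qquad z=\frac{h_t}{\sqrt{q-t}},\quad \kappa=\frac{m(q-t)}A<1 . \tag{13}
$$

For this law write $Y=Y_+-Y_-$, $p=\mathbb P(Y>0)$ and $V=\operatorname{Var}Y_+$. Integration by parts gives

$$
z=(1-\kappa)\mathbb EY_+-\mathbb EY_-,\qquad (1-\kappa)\mathbb EY_+^2=p+z\,\mathbb EY_+ .
$$

Consequently

$$
(1-\kappa)V=p-\mathbb EY_+\,\mathbb EY_-,\qquad c:=\operatorname{Cov}(Y,Y_+)=p+\kappa V . \tag{14}
$$

By (5), $c=AC_t$. Averaging over the path up to time $t$ gives

$$
\mathbb Ep=\rho A^2,\qquad \mathbb EV=\frac{A^2S(t)}{q-t},\qquad \mathbb Ec^2=-A^2S'(t). \tag{15}
$$

**An entropy inequality.** Take $t=t_*$, so that $\kappa=\kappa_*:=m\Delta/A$. Let $R$ be the relative entropy of (13) with respect to the Gaussian with unit variance and the same mean.

By Girsanov's formula, the relative entropy with respect to the unit Gaussian centred at $z$ is $\frac12m^2\int_{t_*}^q\mathbb E_{t_*}\xi_t^2\,dt$. The mean of $Y$ is $z+m\sqrt\Delta\,\xi_{t_*}$, so recentring subtracts $\frac12m^2\Delta\,\xi_{t_*}^2$. By (12),

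$$
2\,\mathbb ER=m^2\int_{t_*}^q\big(\Gamma(t)-\Gamma(t_*)\big)\,dt\le\frac{m^2\Delta^2}2=\frac{\kappa_*^2A^2}2 . \tag{16}
$$

For a lower bound, let $0<s<1$ and $\tilde Y=Y-s\kappa Y_+$. The differential entropy of $\tilde Y$ equals that of $Y$ plus $p\ln(1-s\kappa)$. It is also at most $\frac12\operatorname{Var}\tilde Y+\frac12\ln2\pi$. With (14), this yields

$$
2R\ge\operatorname{Var}Y-\operatorname{Var}\tilde Y+2p\ln(1-s\kappa)=\kappa^2\big[(2s-s^2)V-\ell\,p\big],\qquad \ell=2\sum_{n\ge2}\frac{s^n\kappa^{n-2}}n .
$$

At $t_*$ we have $\mathbb EV=A^2$. Comparison with (16) gives $\rho\,\ell\ge2s-s^2-\frac12$.

For $s=0.45$ the right side is $0.1975$, while $\ell\le-2(0.45+\ln0.55)<0.296$. For $s=\frac12$ the right side is $\frac14$, while a geometric series gives $4\ell\le(6-\kappa)/(6-3\kappa)$. Hence

$$
\rho>\frac23,\qquad \rho\ge\frac{6-3\kappa_*}{6-\kappa_*}. \tag{17}
$$

**A variance inequality.** We next show that the law (13) satisfies

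$$
2V<c^2+p\qquad\text{for all }z\text{ and }0<\kappa\le0.26 . \tag{18}
$$

Let $g(z)$ be the mean of a unit Gaussian centred at $z$ and conditioned to be positive. This function is increasing and convex [18], with $g'=1-g\,(g-z)$. Boyd's inequality [19] states that the Mills ratio $1/(g(-y)+y)$ is at most $\pi/\big(2y+\sqrt{(\pi-2)^2y^2+2\pi}\big)$ for $y\ge0$. Equivalently,

$$
\tfrac\pi2\,g(-y)^2+(\pi-2)\,y\,g(-y)\ge1\qquad(y\ge0). \tag{19}
$$

We also need

$$
g(y)\,\big(g(y)-0.81\,y\big)>0.59\qquad(y\ge0). \tag{20}
$$

The tangents at $y=\frac14,\frac34,\frac54$ show that $g$ lies above the following lines $l(y)$.

| Interval | $l(y)$ | $l\,(l-0.81y)$ at the endpoints |
|---|---|---|
| $[0,\frac12]$ | $0.79+0.42y$ | $0.624,\ 0.595$ |
| $[\frac12,1]$ | $0.722+0.556y$ | $0.595,\ 0.598$ |
| $[1,2]$ | $0.575+0.703y$ | $0.598,\ 0.715$ |

Each product is concave in $y$, which proves (20) on $[0,2]$. For $y\ge2$ it follows from $g(y)\ge y$.

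Under (13), the conditional means of $|Y|$ on the two half-lines are

$$
g_+=\frac{g(z/\sqrt{1-\kappa})}{\sqrt{1-\kappa}},\qquad g_-=g(-z).
$$

We claim that $g_+g_-\ge1/j$ for $0\le\kappa\le0.26$, where $j=1.64\sqrt{1-\kappa}$. For $z=-y\le0$, Eq. (19) at $y/\sqrt{1-\kappa}$ gives

$$
g_-^2\le\tfrac\pi2(1-\kappa)(g_+g_-)^2+(\pi-2)\,y\,g_-\,(g_+g_-).
$$

If $g_+g_-<1/j$, the right side is below $0.585+0.81\,y\,g_-$, which contradicts (20). For $z>0$ we have $g_+g_-\ge g(z)g(-z)/\sqrt{1-\kappa}$, and $g(z)g(-z)\ge1/1.64$ by the case just treated with $\kappa=0$. This proves the claim.

Put $\omega=(1-p)g_+g_-$, so that $p\ge1-j\omega$. By (14),

$$
V=\frac{p(1-\omega)}{1-\kappa},\qquad c=\frac{p(1-\kappa\omega)}{1-\kappa},\qquad 0\le\omega\le1 .
$$

So (18) is equivalent to $p(1-\kappa\omega)^2>(1-\kappa)(1+\kappa-2\omega)$. We use $p\ge1-j\omega$ and the tangent bound $(1-\kappa\omega)^2\ge(1-\kappa^2)(1+\kappa^2-2\kappa\omega)>0$. It then suffices that

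$$
\kappa^2-\Big[j(1+\kappa^2)+2\kappa-\frac2{1+\kappa}\Big]\omega+2\kappa j\,\omega^2>0 .
$$

With $\sigma=\sqrt{2\kappa j}<1$, this holds for all $\omega\ge0$ provided that

$$
\psi(\kappa):=j(1+\kappa^2)+2\kappa-\frac2{1+\kappa}-2\kappa\sigma<0 .
$$

On $(0,0.26]$ we have $-0.954<j'<0$, so $\psi'\ge2.24+\sigma^2-3\sigma>0$. Finally, $\psi(0.26)=0.4388\ldots-0.4453\ldots<0$. This proves (18).

**Instability of every finite scheme.** Suppose first that $\kappa_*\le0.26$. Averaging (18) with (15) gives $2S<(q-t)(\rho-S')$ on $[t_*,q)$. We integrate by parts and use (12):

$$
\tfrac32\Delta^2\le3\int_{t_*}^qS<\tfrac12\rho\Delta^2+\Delta^2 .
$$

Hence $\rho>1$.

Suppose instead that $\kappa_*>0.26$. By (5), $\mathbb EC_t$ is nonincreasing, and $\mathbb EC_{t_*}=\chi+m\Delta=A(\rho+\kappa_*)$. Since $\xi_{t_*}\ge0$ and $\Gamma(t_*)=t_*$,

$$
t_*A(\rho+\kappa_*)\le\int_0^{t_*}\mathbb EC_t\,dt=\mathbb E[\xi_{t_*}B_{t_*}]\le\|\xi_{t_*}\|\,\|(B_{t_*})_+\|=\frac{t_*}{\sqrt2}.
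$$

The second bound in (17) gives

$$
\frac{\rho+\kappa_*}{1+\rho}\ge1-\frac{(1-\kappa_*)(6-\kappa_*)}{12-4\kappa_*}>0.61244,
$$

because the middle expression increases with $\kappa_*$. Thus $A+\chi=A(1+\rho)<1.1546$.

Combining the two cases, we have shown for $\gamma\ne0$ that

$$
A+\chi\ge1.1546\quad\Longrightarrow\quad\rho>1 . \tag{21}
$$

## 4. Discussion

We now show that $\xi$ describes the concentration of a species in the ground state, and read off the diversity.

**Lower bound on the fitness.** We use Theorem 2 of Panchenko [20] for the two-component spins $(x_i,1)$, with only the first component interacting. Let $\Sigma\subset[0,\infty)$ be a finite set that carries a law with first moment $1$ and second moment $q$. Let $Z_\epsilon$ be the sum of $e^{\beta K(\mathbf x)}$ over those $\mathbf x\in\Sigma^N$ with $|\langle x\rangle-1|<\epsilon$ and $|\langle x^2\rangle-q|<\epsilon$. The theorem states that

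$$
\lim_{\epsilon\to0}\liminf_{N\to\infty}\frac{\mathbb E\ln Z_\epsilon}{\beta N}
$$

is at least the infimum of the right side of (3) over real $\lambda$, $A$ and nondecreasing step functions $0\le\gamma\le\beta$. The terminal condition is now $\Phi(q,h)=\beta^{-1}\ln\sum_{x\in\Sigma}e^{\beta(hx-Ax^2/2)}$. By the argument following (3), this functional is at least $L(\xi'',\theta)$ for every $\Sigma$-valued $\xi''$.

We build $\xi''$ from the maximizer $\xi$ of $\theta_k$. For large $\beta$, let

$$
\xi'=(1-\beta^{-1})\,\beta^{-2}\lfloor\beta^2\min(\xi,\beta)\rfloor,\qquad \xi''=\xi'+(1-\mathbb E\xi')\,\frac{\mathbf 1_{B_1>r}}{\mathbb P(B_1>r)} .
$$

Truncation does not increase conditional variances, so $\|\xi'-\xi'_t\|\le(1-\beta^{-1})(\sqrt{S(t)}+\beta^{-2})$. At $t=0$ this gives $\operatorname{Var}\xi'<q-1$. Since also $\mathbb E\xi'<1$, we can choose $r$ by continuity so that $\xi''$ has moments exactly $1$ and $q$. Let $\Sigma$ be its range, which has $O(\beta^3)$ points.

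For $t\ge1$ we have $\mathbb E(\xi''_t)^2\ge\Gamma(t)-O(\beta^{-2})$, and for $t<1$ we have $\mathbb E(\xi_t'')^2\ge1>t$. The nonnegative variable $\xi-\xi'$ has mean $O(1/\beta)$ and bounded norm, and $\mathbb E[B_q\mathbf 1_{B_1>r}]\ge0$. Hence

$$
\mathbb E[\xi''B_q]\ge\mathbb E[\xi B_q]-o_\beta(1)\ge\mathcal P_*(q)-o_\beta(1).
$$

With (10) we conclude, for all $\lambda$, $A$ and $\gamma\le\beta$, that

$$
L(\xi'',\theta)\ge\mathcal P_*(q)-o_\beta(1)-\beta\,o_k(1).
$$

The largest value of $K/N$ in $Z_\epsilon$ is at least $(\beta N)^{-1}\ln Z_\epsilon-\beta^{-1}\ln|\Sigma|$. Take $\beta$ large, then $k$ large, then $\epsilon$ small, and rescale the maximizing vector to have $\langle x\rangle=1$. By Gaussian concentration, the maximal fitness per species is almost surely at least $\sup_{q>1}[\mathcal P_*(q)-uq]-o(1)$. In the notation of (1), this gives $w\ge\mathcal P_*(q)$.

**Upper bound.** Let $f$ be smooth with compact support, and let $\eta$ be small. Guerra's interpolation ([21]; see [20, Sec. 2]) gives

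$$
\mathbb E\max_{\mathbf x\ge0,\ \langle x^2\rangle=q}\Big[\frac{K(\mathbf x)}N-\lambda(\langle x\rangle-1)+\eta\langle f(x)\rangle\Big]\le\sup_{\xi'\ge0}\big[L(\xi',\theta)+\eta\,\mathbb Ef(\xi')\big]. \tag{22}
$$

In detail, one interpolates on a finite subset of the sphere with cascade parameters $\gamma/\beta$. There is no error term, because the self-overlap is constant. One then lets $\beta\to\infty$, adds the vanishing term $\frac A2(q-\langle x^2\rangle)$, and extends the decoupled maximum to all $\mathbf x\ge0$. The result is (3) with terminal condition $\max_{x\ge0}(hx-Ax^2/2+\eta f(x))$, which equals the right side of (22).

The maximum in (22) is concentrated and is locally Lipschitz in $(q,\lambda,\eta)$. So, almost surely, the bound holds asymptotically without the expectation, simultaneously for all these parameters and for a countable dense family of $f$. We may therefore use it at the value $q$ in (1). For $\theta=\theta_k$, Eq. (7) gives

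$$
w+\eta\int f\,d\mu\le\mathcal P_k+\eta\,\mathbb Ef(\xi)+O(\eta^2).
$$

Taking $\eta=0$ shows that $w=\mathcal P_*(q)$. Taking both signs of $\eta$ shows that the law of $\xi$ converges to $\mu$ as $k\to\infty$. By (6), $\mu$ has no atoms on $(0,\infty)$, and along the subsequence (1)

$$
\liminf D_N\ge\mu\big((0,\infty)\big)=\lim_{k\to\infty}\phi . \tag{23}
$$

**The multiplier.** It remains to relate $A$ to $u$. At the ground state, all surviving species have the same partial derivative of the fitness. By homogeneity this common value tends to $2F$.

Take now $f(x)=x/(1+x)$ and

$$
v_i=f(x_i)-x_i\,\frac{\langle xf\rangle}{\langle x^2\rangle}.
$$

Then $|v_i|\le x_i$ and $\mathbf v\cdot\mathbf x=0$. Moreover,

$$
\langle x^2\rangle\langle v\rangle=\frac1{2N^2}\sum_{i,j}f(x_i)f(x_j)(x_i-x_j)^2 .
$$

This stays bounded away from zero, because $\mu$ has mean $1$ and no atoms on $(0,\infty)$. Along a further subsequence, $\langle v\rangle\to\bar v>0$.

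For $|\eta|<1$ the vector $\mathbf x+\eta\mathbf v$ is nonnegative, and its value of $K/N$ tends to $w+2F\bar v\eta+O(\eta^2)$. A rescaling by $1+O(\eta^2)$ puts it back on the sphere. The bound (22), without its test function, then gives

$$
(2F-\lambda)\,\bar v\,\eta\le\mathcal P_k-\mathcal P_*(q)+O(\eta^2)
$$

for both signs of $\eta$. With (9) and (10), we obtain

$$
\lambda\to2F>0,\qquad A+\chi\to\frac{2w-2F}q=2u\qquad(k\to\infty). \tag{24}
$$

**The diversity.** Since $\phi=\rho A^2$ and $A+\chi=A(1+\rho)$, Eq. (24) gives

$$
\phi=\frac{4\rho}{(1+\rho)^2}\,u^2+o(1). \tag{25}
$$

If $\gamma=0$ and $k$ is large, then (9) and $\lambda>0$ give $\chi>A$, that is, $\rho>1$. If $\gamma\ne0$, then $\rho>2/3$ by (17). With (11), all limit points of $\rho$ lie in $[2/3,1]$. On this interval $4\rho/(1+\rho)^2\ge24/25$, so (23) proves part (i).

Now let $u\ge1/\sqrt3$. Then $2u>1.1547$, so (21) and (24) give $\rho>1$ for all large $k$. By (11), $\rho\to1$, and hence $\phi\to u^2$. Together with May's bound, this proves part (ii).

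In this window the infimum in (2) is not attained at the self-overlap $q$ of the ground state. If it were, we could take $\theta_k$ constant for large $k$, and $\rho>1$ would contradict (11). So neither the one-step solution of Ref. [4] nor any finite refinement of it is exact at zero temperature, however close $u$ is to the transition.

**The Edwards–Anderson parameter.** Since $I\le qA$, Eq. (9) gives $\lambda\le q(A+\chi)$. By (24), $q\ge F/u$.

To bound $F$, choose $\zeta$ so that the standard Gaussian tail beyond $\zeta$ has mass $u^2$. Set $x_1=\zeta\sqrt N/(2u)$. For $i\ge2$, set $x_i=u^{-2}$ if $\sqrt NJ_{1i}<-\zeta$ and $x_i=0$ otherwise. Then $\langle x\rangle\to1$ and $\langle x^2\rangle\to\zeta^2/(4u^2)+u^{-2}$.

The couplings to species $1$ contribute at least $\zeta^2/(2u)-o(1)$ to $K/N$. The other couplings are independent of $\mathbf x$ and contribute $o(1)$. Therefore

$$
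q\ge\frac Fu\ge\frac{\zeta^2-4}{4u^2}=(1+o(1))\,\frac{\ln(1/u)}{u^2}\qquad(u\to0).
$$

The rescaling of Sec. 2 turns this into part (iii), which completes the proof of the theorem.

## 5. Conclusion

The plateau observed by de Oliveira and Fontanari is a property of the true ground state, and its height is set by May's bound. As long as the ecosystem remains glassy, an initial extinction of any size changes the final diversity by at most $0.04\,u^2$. For $2u^2<1-a\le3u^2$ it does not change it at all.

The same conclusions hold for the symmetric Lotka–Volterra energy $\mathcal H+\bar J(\sum_ix_i)^2/N-\sum_ix_i$ on $\mathbf x\ge0$. Whenever this energy has a global minimum, homogeneity makes it a multiple of a replicator ground state. Part (ii) thus proves the marginal stability predicted in Ref. [5] for ground states in this window.

The reciprocal of the Edwards–Anderson parameter, proposed in Ref. [2] as a measure of diversity, behaves differently when competition is very strong. At $a=0$ it is at most of order $u^2/\ln(1/u)$. At $1-a=3u^2$ it is at least a constant times $u^2$, by the compactness argument of Sec. 2. For small $u$, an increase of $1/q$ under dilution is therefore real and survives the breaking of replica symmetry.

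We have not proved that $D_N\to u^2$ when $1-a>3u^2$. By (11) and (25), this would follow if one could show $\rho\ge1-o(1)$ for last steps with $\kappa_*>0.26$. Our results also concern ground states only, and not the metastable states that the replicator dynamics may reach.
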